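\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{propA}{Proposition A}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sYb}{\overline{\mathscr{Y}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\curl}{curl}
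\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Weak vorticity formulation up to the boundary]{Weak vorticity formulation up to the boundary for 2D Euler flows with vortex sheet data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study incompressible ideal flows whose vorticity is a bounded measure of arbitrary sign, in smooth bounded or exterior planar domains. Iftimie, Lopes Filho, Nussenzveig Lopes and Sueur proved that the weak velocity and weak vorticity formulations are equivalent, for test functions which are constant near each boundary component. We find the decay rate of the vorticity near the wall under which the weak velocity formulation is equivalent to the stronger, boundary-coupled, vorticity formulation. A second rate forces the boundary circulations to be conserved, and we show that both rates are optimal. Next, we prove that every vortex sheet datum has a global boundary-coupled weak solution, with constant or arbitrarily prescribed $C^1$ circulations. This answers two questions of the same authors. Finally, in bounded domains, we prove that every vortex sheet datum has a boundary-coupled weak solution which conserves kinetic energy and whose total variation of vorticity never exceeds the initial one by more than a given $\ep$. The existence results use convex integration.
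\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A vortex sheet is what remains of a planar shear layer when its thickness is sent to zero. The velocity keeps locally finite energy, but the vorticity is only a measure. Sheets usually occur next to solid bodies, and the two quantities of interest are then the force on the body and the circulation around it. At this level of regularity the Euler equations control neither of them in an obvious way.

Delort \cite{D} proved global existence of weak solutions when the singular part of the initial vorticity has a distinguished sign; see also \cite{VW}. Schochet \cite{Sch} recast the argument in terms of a symmetrized equation for the vorticity, the weak vorticity formulation. For the half-plane, Lopes Filho, Nussenzveig Lopes and Xin \cite{LNX01} introduced \emph{boundary-coupled} weak solutions, for which the derivatives of the test functions need not vanish at the wall. They constructed such solutions for nonnegative vorticity. Their estimate was extended to other configurations with a reflection symmetry in \cite{LNX06,Su}, but it does not apply to a closed boundary curve without symmetry.

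Domains with compact boundary were treated by Iftimie, Lopes Filho, Nussenzveig Lopes and Sueur \cite{ILNS}. Their main theorem identifies the weak velocity formulation with an evolution equation for the vorticity and the boundary circulations, tested against functions which are constant \emph{near} each boundary component. They showed that the net forces on the obstacles are well defined exactly for boundary-coupled solutions, and they obtained such solutions for integrable initial vorticity. Two questions are left open in \cite[Section 9]{ILNS}. Do boundary-coupled solutions exist for vortex sheet data, even nonnegative ones? Can a boundary-coupled solution fail to conserve the circulations?

Without boundaries, the sign condition has since been approached by convex integration. Sz\'ekelyhidi \cite{Sz} and Mengual and Sz\'ekelyhidi \cite{MS} constructed solutions satisfying the energy inequality from regular sheets, with no bound on the vorticity at positive times. The recent preprint \cite{Adm} gives solutions satisfying the energy inequality for general data on the torus; as far as we know it gives no such bound either. Bru\`e, Colombo and Kumar \cite{BCK} devised a scheme on the torus which does produce integrable vorticity. Adapting it, Li \cite{Li} proved existence in the full plane for compactly supported vortex sheet data of arbitrary sign, with $\|\om(t)\|_{L^1}\le|\om_0|(\R^2)+\ep$. Li's theorem asserts no energy inequality.

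In this article we prove three results, none of which needs a sign condition.

The first, Theorem \ref{thm:equiv}, extends the equivalence theorem of \cite{ILNS} up to the boundary. Let $\fm_T(h)$ be the $L^2$ norm, in time and in $z\in\partial\Om$, of the mass of $|\om|$ in the ball $B(z,h)$. If $\fm_T(h)=o(h)$, the weak velocity formulation is equivalent to the boundary-coupled vorticity formulation. If $\fm_T(h)=o(h^{3/2})$, the circulations are moreover constant. Both statements are false with $O$ in place of $o$, in every domain. Related conditions, expressed through continuity of the velocity at the wall, appear in \cite{BSW,QE}.

The second, Theorem \ref{thm:exist}, answers both questions of \cite{ILNS} affirmatively. Every vortex sheet datum in a bounded or exterior domain has a boundary-coupled weak solution, and its circulations can be any $C^1$ functions with the correct initial values.

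The third, Theorem \ref{thm:energy}, concerns bounded domains. Every vortex sheet datum has a boundary-coupled weak solution which satisfies $|\om(t)|(\Om)\le|\om_0|(\Om)+\ep$ and \emph{conserves kinetic energy}. To our knowledge, the existence of an energy-conserving solution with vorticity bounded in measures was not known even for general nonnegative data.

We remove Reynolds stresses by the mechanism of \cite{BCK}, also used in \cite{Li}: one small structure moves rapidly, its time average reproduces the stress, and a time corrector absorbs the fluctuation. In place of dipoles we use elongated jets, related to those of \cite{BCV}; it is remarked in \cite{BCK} that jets are compatible with integrable vorticity. Ours are designed to remove a stress at almost the least possible cost in energy. Strict subsolutions and their generalized energy come from \cite{DS}, and \cite{Li} also glues smooth solutions in time. Energy conservation requires three further observations. A bound on the vorticity prevents an energy defect from being completely anisotropic, which leaves some energy unused. A weak damping connects a weakly convergent sequence to its limit with small stress. A convex combination of the two resulting paths makes the cost in vorticity small.

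The paper is organized as follows. Section 2 fixes notation and recalls what we need from \cite{ILNS}. In Section 3 we state the equivalence theorem and prove its positive part. Section 4 contains the convex integration. In Section 5 we prescribe circulations and prove that the two rates are optimal. Section 6 is devoted to energy conservation, and in Section 7 we discuss what remains open. The Appendix contains a duality result.

\section{Velocity, vorticity and circulation}

In this section we collect notation and known facts.

Let $\Om\subset\R^2$ be a smooth connected open set, either bounded or exterior to finitely many obstacles, with boundary components $\Gamma_1,\dots,\Gamma_k$. We write $(a,b)^\perp=(-b,a)$. The outer normal is $\hat n$, and \emph{every} component is oriented by $\hat\tau=-\hat n^\perp$. Let $d$ be the distance to $\partial\Om$ and $\Sigma_h=\{x\in\Om: d(x)\le h\}$. On $\partial\Om$ we have $\nabla d=-\hat n$ and $\nabla^\perp d=\hat\tau$. We fix a smooth function $\chi:[0,\infty)\to[0,1]$, equal to $1$ near $0$ and supported in $[0,1)$. The $L^p$ norm is $\|\cdot\|_p$, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$.

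Let $\cH$ be the space of $L^2$ divergence free fields tangent to $\partial\Om$. The Leray projector $\PP$ onto $\cH$ is bounded in $L^p$ for $1<p<\infty$, see \cite{SS}. Let $\sX$ be the finite dimensional space of tangent harmonic fields, vanishing at infinity if $\Om$ is exterior. In that case its elements have the form $cx^\perp/|x|^2+O(|x|^{-2})$, so in all cases $\sX\subset L^4$. The space of vortex sheet velocities is
\[
\cV=\{u\in\cH+\sX:\ \om=\curl u\text{ is a bounded measure on }\Om\}.
\]
Let $\sYb$ be the space of functions in $C^\infty(\overline\Om)$ with bounded support which are constant on each $\Gamma_j$, and let $\sY$ consist of those which are constant near each $\Gamma_j$. Then $\cT=\nabla^\perp\sYb$ is the space of smooth, tangent, divergence free fields with bounded support, and $\nabla^\perp\sY$ consists of those compactly supported in $\Om$.

Let $G$ be the Dirichlet Green's function, let $K=\nabla_x^\perp G$, and set
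\[
H_\varphi(x,y)=\tfrac12\big(\nabla\varphi(x)\cdot K(x,y)+\nabla\varphi(y)\cdot K(y,x)\big).
\]
The following facts are Propositions 2.1, 2.2, 4.10 and 6.2, Lemma 4.2 and Remark 4.4 of \cite{ILNS}; see Section 9 there for bounded domains. For $\varphi\in\sYb$,
\begin{equation}\label{kernel}
|K(x,y)|\le C(1+|x-y|^{-1}),\qquad |H_\varphi(x,y)|\le C\|\nabla\varphi\|_{W^{1,\infty}}.
\end{equation}
Every $u\in\cV$ has circulations $\gamma_j=\gamma_j(u)$, defined by
\begin{equation}\label{circ}
\int_\Om\varphi\dd\om+\sum_j\gamma_j\,\varphi|_{\Gamma_j}=-\int_\Om u\cdot\nabla^\perp\varphi,\qquad\varphi\in\sYb.
\end{equation}
It decomposes as $u=K[\om]+X$, where $X\in\sX$ is determined by $\om$ and the $\gamma_j$, and for $\varphi\in\sYb$
\begin{equation}\label{quad}
-\int_\Om u\otimes u:\nabla\nabla^\perp\varphi=Q_\varphi:=\iint H_\varphi\dd\om\dd\om+\int_\Om X\cdot\nabla\varphi\dd\om.
\end{equation}
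By \eqref{circ}, if $g\in W^{1,1}\cap L^2$ vanishes near $\partial\Om$, then $\PP g$ has vorticity $\curl g$ and zero circulations.

\begin{definition}
A \emph{flow} is a map $u:[0,\infty)\to\cV$, weakly continuous into $\cH+\sX$, such that $|\om(t)|(\Om)$ is locally bounded. It is a \emph{weak solution} if
\begin{equation}\label{vel}
\int_\Om(u(t)-u(0))\cdot\phi=\int_0^t\!\!\int_\Om u\otimes u:\nabla\phi
\end{equation}
for all $t$ and all $\phi\in\nabla^\perp\sY$. It is a \emph{boundary-coupled weak solution} if
\begin{equation}\label{vort}
\Big[\int_\Om\varphi\dd\om+\sum_j\gamma_j\,\varphi|_{\Gamma_j}\Big]_0^t=\int_0^tQ_\varphi
\end{equation}
for all $t$ and all $\varphi\in\sYb$.
\end{definition}

These are the time-integrated forms of the definitions in \cite{ILNS}. By \eqref{circ} and \eqref{quad}, identity \eqref{vort} is \eqref{vel} for $\phi=\nabla^\perp\varphi$. Thus weak solutions are the flows satisfying \eqref{vort} for $\varphi\in\sY$, and boundary-coupled ones are those satisfying \eqref{vel} for $\phi\in\cT$. These are Theorems 6.1 and 8.1 of \cite{ILNS}.

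All tensors below are symmetric. For a tensor field $R$ with eigenvalues $\lambda_1\ge\lambda_2$ we use the seminorm
\[
\|R\|_*=\int_\Om(\lambda_1-\lambda_2)\le C\|R\|_1.
\]
Pointwise, $R=(\lambda_1-\lambda_2)\,e\otimes e+\lambda_2\,\mathrm{Id}$ for a unit vector $e$. Let $\nabla^s\phi$ be the symmetric part of $\nabla\phi$, measured in operator norm. For divergence free $\phi$ we have
\[
\Big|\int_\Om R:\nabla\phi\Big|\le\|R\|_*\|\nabla^s\phi\|_\infty,\qquad\text{and also}\qquad\|w\otimes w\|_*=\|w\|^2.
\]

\section{Weak vorticity formulation up to the boundary}

The purpose of this section is to decide when a weak solution satisfies \eqref{vort} for the larger class of test functions. For a flow $u$ define
\[
\fm_T(h)=\Big(\int_0^T\!\!\int_{\partial\Om}|\om(t)|\big(\Om\cap B(z,h)\big)^2\dd S_z\dd t\Big)^{1/2}.
\]
Conditions on $\fm_T(h)$ are understood as $h\to0$, for every $T>0$.

\begin{theorem}\label{thm:equiv}
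Let $\Om$ be bounded or exterior.
\begin{enumerate}
\item[(a)] A flow with $\fm_T(h)=o(h)$ is a weak solution if and only if it is a boundary-coupled weak solution.
\item[(b)] A flow with $\fm_T(h)=o(h^{3/2})$ is a weak solution if and only if its circulations are constant and
\[
\int_\Om\varphi\dd\om(t)-\int_\Om\varphi\dd\om(0)=\int_0^tQ_\varphi\qquad\text{for all }t\ge0,\ \varphi\in\sYb.
\]
\item[(c)] There is a weak solution with $u(0)=0$ and $\fm_T(h)=O(h)$ which is not boundary-coupled. There is a boundary-coupled weak solution with $u(0)=0$, $\fm_T(h)=O(h^{3/2})$ and $\gamma_j(t)=t|\Gamma_j|$.
\end{enumerate}
\end{theorem}

\begin{remark}
By H\"older's inequality and Fubini's theorem, for $1\le p\le2$,
\begin{equation}\label{holder}
\fm_T(h)\le Ch^{5/2-2/p}\|\om\|_{L^2(0,T;L^p(\Sigma_h))}.
\end{equation}
So (a) covers vorticity in $L^2_tL^{4/3}_x$ near the wall, and (b) covers $L^2_tL^2_x$. Part (a) also applies to sheets which touch the wall. Indeed, if $|\om(t)|(\Om\cap B(z,h))\le Ch$ for $z\in\partial\Om$, then $\fm_T(h)^2\le Ch^2\int_0^T|\om|(\Sigma_h)\dd t=o(h^2)$.
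\end{remark}

Part (c) is proved in Section 5.

\begin{proof}[Proof of parts (a) and (b)]
The ``if'' statements are immediate, so let $u$ be a weak solution. Put $m=0$ in case (a) and $m=1$ in case (b).

In case (a), after subtracting an element of $\sY$, it suffices to prove \eqref{vort} for $\varphi\in\sYb$ vanishing on $\partial\Om$. Set $\varphi_h=\chi(d/h)\varphi$, and note that \eqref{vort} holds for $\varphi-\varphi_h\in\sY$. In case (b), by (a), we only have to show that each $\gamma_j$ is constant. Set $\varphi_h=\chi(\operatorname{dist}(\cdot,\Gamma_j)/h)\in\sY$. In both cases $\int\varphi_h\dd\om(t)\to0$ for every $t$. It therefore suffices to prove that
\begin{equation}\label{goal}
\int_0^T|Q_{\varphi_h}|\dd t\to0.
\end{equation}

The gradient of $\varphi_h$ is supported in $\Sigma_h$ and satisfies
\[
\nabla\varphi_h=O(h^{-m})\nabla d+O(h^{1-m}),\qquad\|\nabla\varphi_h\|_{W^{1,\infty}}\le Ch^{-1-m}.
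\]
Since $X$ is smooth and tangent, $|X\cdot\nabla\varphi_h|\le Ch^{1-m}$. We claim that
\begin{equation}\label{Hh}
|H_{\varphi_h}(x,y)|\le Ch^{1-m}\big(1+(h+|x-y|)^{-2}\big).
\end{equation}
For $|x-y|\le8h$ this follows from \eqref{kernel}. Otherwise let $x\in\Sigma_h$ and $\lambda=\min(|x-y|,\lambda_0)$, where $\lambda_0$ is a small constant depending on $\Om$ and $8h<\lambda_0$. In $\Om\cap B(x,\lambda/2)$ the function $G(\cdot,y)$ is harmonic, vanishes on $\partial\Om$, and has gradient $O(\lambda^{-1})$. By boundary regularity its second derivatives are $O(\lambda^{-2})$ in $\Om\cap B(x,\lambda/4)$. At the boundary point $x'$ nearest to $x$ we have $K(x',y)\cdot\nabla d(x)=0$. Hence $|K(x,y)\cdot\nabla d(x)|\le Ch\lambda^{-2}$, and $|\nabla\varphi_h(x)\cdot K(x,y)|\le Ch^{1-m}\lambda^{-2}$. This proves \eqref{Hh}.

For $\lambda\ge h$ let $A_\lambda=\{(x,y):x\in\Sigma_h,\ |x-y|\le\lambda\}$. If $(x,y)\in A_\lambda$, the points $z\in\partial\Om$ with $x\in B(z,2h)$ form a set of length at least $h$, and $y\in B(z,3\lambda)$ for each of them. Fubini's theorem and the Cauchy--Schwarz inequality give
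\[
\int_0^T(|\om|\otimes|\om|)(A_\lambda)\dd t\le h^{-1}\fm_T(2h)\,\fm_T(3\lambda).
\]
The kernel $H_{\varphi_h}$ is symmetric and vanishes unless $x$ or $y$ lies in $\Sigma_h$. Summing over $\lambda=2^ih\le2$, $i\ge0$, we obtain
\[
\int_0^T|Q_{\varphi_h}|\dd t\le C\int_0^T|\om|(\Sigma_h)\dd t+Ch^{-m}\fm_T(2h)\sum_\lambda\lambda^{-2}\fm_T(3\lambda).
\]
The first term tends to zero by dominated convergence. Since $\fm_T(3\lambda)\le C\lambda^{1+m/2}$, the sum is $O(h^{m/2-1})$. The second term is thus $O(h^{-1-m/2}\fm_T(2h))=o(1)$. This establishes \eqref{goal}.
\end{proof}

\section{Removing a Reynolds stress}

In this section $I$ is an open interval or $[0,\infty)$. A \emph{relaxed solution} on $I$ is a pair $u\in C(I;\cH+\sX)$, $R\in C(I;L^1)$ such that
\begin{equation}\label{relaxed}
\ddt\int_\Om u\cdot\phi=\int_\Om(u\otimes u+R):\nabla\phi\qquad\text{for all }\phi\in\cT.
\end{equation}
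Norms are taken in $x$, and inequalities between functions of time hold at every $t\in I$. Our aim is the following result.

\begin{proposition}\label{prop:remove}
There are absolute constants $\theta_0,C_1>0$ with the following property. Let $(u,R)$ be a relaxed solution. Let $r,\theta,\delta$ be positive continuous functions on $I$ with $\|R\|_*<r$ and $\theta\le\theta_0$. Then there is $w\in C(I;\cH)$, with $\curl w\in C(I;L^1)$ and zero circulations, such that $(u+w,0)$ is a relaxed solution and
\[
\|\curl w\|_1\le C_1\theta^{-1}\sqrt r+\delta,\qquad\|w\|_{4/3}\le\delta.
\]
If $I=[0,\infty)$, we can take $w(0)=0$. If $I$ is open, $\Om$ is bounded, and $\cE$ is a constant such that
\[
\|u\|^2+(1+C_1\theta)r<\cE,
\]
we can take $\|u+w\|^2=\cE$ on $I$.
\end{proposition}

We first construct a single moving jet.

\begin{lemma}\label{lem:jet}
For $\theta\in(0,1]$ and a unit vector $e$ there are $C_\theta>0$ and $b\in C_c^\infty(B(0,C_\theta))$, with $\int b=1$, having the following property. Let $\pi=(\theta,e,x_0,L)$ be such that $B_\pi=B(x_0,C_\theta L)\Subset\Om$, and set
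\[
P_\pi(x)=L^{-2}\,b\big((x-x_0)/L\big)\,e\otimes e.
\]
Let $J$ be a bounded open interval and $A>0$, with $A|J|$ small depending on $\pi$. Then there are smooth vector fields $z,F$ and a smooth tensor $E$, compactly supported in $J\times B_\pi$, such that
\begin{equation}\label{jeteq}
\partial_tz+\dive(z\otimes z)=F+\dive E,\qquad\int_JF\dd t=A^2|J|\dive P_\pi,
\end{equation}
and, with an absolute constant $C$,
\begin{gather*}
\|z\|^2\le(1+\theta)A^2,\qquad\|z-\PP z\|\le C\theta A,\qquad\|\curl z\|_1\le CA/\theta,\\
\|E\|_1\le C\theta A^2,\qquad\|z\|_{4/3}\le C_\pi A(A|J|)^{1/2},\qquad\|F\|_{C^1_x}\le C_\pi A^2.
\end{gather*}
\end{lemma}

\begin{proof}
We may assume $e=e_1$. Fix even functions $\alpha,\beta\in C_c^\infty(\R)$ with disjoint supports such that $\int\alpha=0$ and $\int\alpha^2=\int\beta=\int\beta^2=1$. Fix also $\vartheta\in C_c^\infty(\R)$ with $\int\sin^2\vartheta=1$, and set
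\[
f(x)=\sin\vartheta(x_1)\cos\vartheta(x_1)\,\alpha(x_2)+\sin^2\vartheta(x_1)\,\beta(x_2).
\]
Then $\int f\dd x_2=\int f^2\dd x_2=\sin^2\vartheta(x_1)$. Since $f^2-f$ is also even in $x_2$, it equals $\partial_2^2g$ for some $g\in C_c^\infty(\R^2)$. Define
\[
\zeta(x)=\theta^2f(\theta^2x_1,x_2),\qquad Z=\theta^{-1}\zeta\,e,\qquad\tilde g(x)=\theta^2g(\theta^2x_1,x_2).
\]
We have $\int\zeta=1$, $\|Z\|=1$, $\|\curl Z\|_1\le C/\theta$, and
\begin{equation}\label{travel}
-\theta\,\partial_1Z+\dive(Z\otimes Z)=(\partial_1\partial_2^2\tilde g)\,e=\dive E^0,\qquad
E^0=\begin{pmatrix}0&\partial_{12}\tilde g\\ \partial_{12}\tilde g&-\partial_{11}\tilde g\end{pmatrix},
\end{equation}
with $\|E^0\|_1\le C\theta^2$. The squared $L^2(\R^2)$ norm of the gradient part of $Z$ is
\[
C\int\frac{\theta^4\xi_1^2}{\theta^4\xi_1^2+\xi_2^2}|\hat f(\xi)|^2\dd\xi\le C\theta^2\int|\xi_1|\sup_{\xi_2}|\hat f|^2\dd\xi_1\le C\theta^2.
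\]
Hence there is a divergence free $W\in C_c^\infty(\R^2)$ with $\|Z-W\|\le C\theta$.

Write $h_\rho=\rho^{-2}h(\cdot/\rho)$ for any $h$. The tensor $S$ with entries
\[
S_{11}=x_1\zeta,\qquad S_{12}=x_2\zeta,\qquad S_{22}=-\int_{-\infty}^{x_2}y\,\partial_1\zeta(x_1,y)\dd y
\]
has compact support, because $\zeta$ is even in $x_2$. It satisfies $\dive S=\dive(x\zeta)\,e$, that is, $\dive S_\sigma=-\partial_\sigma\zeta_\sigma\,e$. Therefore, for $\rho\le\ell$,
\begin{equation}\label{spread}
(\zeta_\rho-\zeta_\ell)\,e=\dive\int_\rho^\ell S_\sigma\dd\sigma,\qquad\Big\|\int_\rho^\ell S_\sigma\dd\sigma\Big\|_1\le\ell\|S\|_1.
\end{equation}

Choose $0\le\mu\in C_c^\infty((0,1))$ with $\int\mu^2=1$ and $\mu^2\le1+\theta$. Choose $\kappa=\kappa(\theta)>0$ with $\kappa\|\mu'\|_\infty\|S\|_1\le\theta$. Let $s=(t-\inf J)/|J|$ and
\[
\ell=\kappa L,\qquad\rho=\theta A|J|/L,\qquad\xi(s)=x_0+Le\int_0^s\mu.
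\]
The smallness assumption is $\rho\le\ell$. Define
\[
z(t,x)=A\mu(s)\,\rho^{-1}Z\big((x-\xi(s))/\rho\big).
\]
By \eqref{travel} and the choice of $\rho$,
\[
\partial_tz+\dive(z\otimes z)=\frac{A^2\mu'(s)}{L}\,\zeta_\rho(x-\xi)\,e+A^2\mu(s)^2\dive E^0_\rho(x-\xi).
\]
Set $F=A^2L^{-1}\mu'(s)\zeta_\ell(x-\xi)\,e$. Then \eqref{spread} gives the first identity in \eqref{jeteq}, with $\|E\|_1\le C\theta A^2$. An integration by parts in $s$ gives the second, with
\[
b(x)=\int_0^1\mu(s)^2\,\zeta_\kappa\Big(x-e\int_0^s\mu\Big)\dd s.
\]
For $C_\theta$ large, all supports lie in $B_\pi$. This includes the support of the field obtained from $z$ on replacing $Z$ by $W$. That field belongs to $\cH$, which yields the bound on $z-\PP z$. The other bounds follow by scaling.
\end{proof}

We now use one jet at a time to reduce a general stress.

\begin{lemma}\label{lem:step}
There is an absolute constant $C_0\ge1$ such that the following holds. Let $u\in C(I;\cH+\sX)$, and let $R\in C(I;L^1)$ vanish outside an open set $O\subset\Om$. Let $r,\theta,\delta$ be positive and continuous, with $\|R\|_*<r$ and $\theta\le1$. Then there are $R'\in C(I;L^1)$ and $w=\PP\tilde w$, where $\tilde w\in C^1(I;C_c^\infty(O))$, such that
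\begin{equation}\label{stepeq}
\ddt\int_\Om w\cdot\phi=\int_\Om\big((u+w)\otimes(u+w)+R'-u\otimes u-R\big):\nabla\phi
\end{equation}
for all $\phi\in\cT$, and
\begin{gather*}
\|R'\|_*<C_0\theta r,\qquad\|w\|^2\le(1+C_0\theta)r,\\
\|\curl w\|_1\le C_0\theta^{-1}\sqrt r,\qquad\|w\|_{4/3}+\int_\Om|u||w|\le\delta.
\end{gather*}
Outside $O$ we have $R'=u\otimes u-(u+w)\otimes(u+w)$. If $I=[0,\infty)$, then $w(0)=0$.
\end{lemma}

\begin{proof}
Fix $t'\in I$. Approximate $R(t')$ in $L^1$ by a tensor which is constant on finitely many disjoint squares $Q\Subset O$ and zero elsewhere. Up to a multiple of the identity, each piece is $a1_Q\,e\otimes e$ with $a\ge0$. Convolve $1_Q$ with $L^{-2}b(\cdot/L)$, where $L$ is small and $b$ is associated with $\theta(t')$ and $e$. Then replace the convolution by a Riemann sum. This gives a finite sum $\sum a_iP_{\pi_i}$, with $a_i\ge0$ and $B_{\pi_i}\Subset O$, such that
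\begin{equation}\label{flat}
\sum_ia_i<r(t),\qquad\Big\|R(t)-\sum_ia_iP_{\pi_i}\Big\|_*<\theta(t)r(t)
\end{equation}
at $t=t'$, hence also for $t$ near $t'$. A partition of unity in time yields a locally finite sum $R^\flat=\sum a_i(t)P_{\pi_i}$, with $0\le a_i\in C_c(I)$, satisfying \eqref{flat} on $I$. We can arrange that the parameter $\theta_i$ of $\pi_i$ lies between $\theta(t)/2$ and $2\theta(t)$ near the support of $a_i$.

Take a locally finite partition of $I$ into short intervals $J$. On each of them put $A^2=|J|^{-1}\int_J\sum a_i$. If $A=0$, let $z,F,E$ vanish on $J$. Otherwise divide $J$ into intervals $J_i$ of length $A^{-2}\int_Ja_i$, and on $J_i$ take the fields of Lemma \ref{lem:jet} with parameters $\pi_i$ and $A$. Then $\int_JF=\int_J\dive R^\flat$. So there is $y\in C^1(I;C_c^\infty(O))$, vanishing at the endpoints of every $J$, with $\partial_ty=\dive R^\flat-F$. Set $w=\PP(z+y)$. Since
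\[
\partial_t(z+y)+\dive(z\otimes z)=\dive(R^\flat+E),
\]
identity \eqref{stepeq} holds with
\[
R'=R-R^\flat-E+(z\otimes z-w\otimes w)-(u\otimes w+w\otimes u).
\]
This tensor has the stated form outside $O$.

On a compact subset of $I$ only finitely many $\pi_i$ occur. As the intervals $J$ meeting this subset shrink, we eventually have $A^2<r$. Moreover $y\to0$ in $C^1_x$ with fixed support, and $z\to0$ in $L^{4/3}$, uniformly in time. So $w\to0$ in $L^{4/3}$ while staying bounded in $L^2$. Locally uniformly in time, $u$ is the sum of an arbitrarily small term in $L^2$ and a bounded term in $L^4$. It follows that $\int|u||w|\to0$. Finally, $\|w-z\|\le C\theta A+\|y\|$ gives $\|z\otimes z-w\otimes w\|_*\le C\theta r+o(1)$. All the estimates therefore hold if the partition is locally fine enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:remove}]
Let $\theta_0=1/(8C_0)$, $C_1=5C_0$ and $r_n=(2C_0\theta)^nr\le4^{-n}r$. Start from $(u^0,R^0)=(u,R)$. Given a relaxed solution with $\|R^n\|_*<r_n$, apply Lemma \ref{lem:step} with $O=\Om$ and a tolerance $\delta_n\le2^{-n-2}\delta$. We obtain a relaxed solution $(u^n+w^n,R')$ with $\|R'\|_*<r_{n+1}/2$, and take it as $(u^{n+1},R^{n+1})$. The series $\sum w^n$ and $\sum\curl w^n$ converge locally uniformly in $L^2$ and in $L^1$. This proves everything except the last statement.

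To fix the energy we add, after each step, concentrated circular vortices of the kind considered in \cite{DM}. We maintain the inequality
\[
g_n:=\cE-\|u^n\|^2-(1+C_1\theta)r_n>0.
\]
Require also $2\delta_n<g_n$, and write $u'=u^n+w^n$. Since
\[
1+C_0\theta+2C_0\theta(1+C_1\theta)\le1+C_1\theta\le2,
\]
the function $g'=\cE-\|u'\|^2-(1+C_1\theta)r_{n+1}$ satisfies $0<g'\le2g_n+2r_n$. Choose a smooth function $\alpha>0$ with $0<g'-\alpha^2<2^{-n}$. Write $\alpha^2=\sum\alpha_j^2$, a locally finite sum with $\alpha_j\in C_c^\infty(I)$.

There are radial functions $\psi\in C_c^\infty(\R^2)$ with $\int\psi=0$, $\|\nabla\psi\|=1$ and $\|\Delta\psi\|_1$ arbitrarily small. To see this, take a compactly supported radial function of mean zero which is smooth away from $0$ and equals $\log|x|$ near $0$; then mollify it and normalize. Such a $\psi$ equals $\Delta\Psi$ with $\Psi\in C_c^\infty$ radial, so $\nabla^\perp\psi=\dive S$ with $S=2\nabla^s\nabla^\perp\Psi$. Moreover $\nabla^\perp\psi$ is a steady Euler flow with compactly supported pressure. Take such functions $\psi_j$, with tensors $S_j$, and distinct points $x_j\in\Om$. Set
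\[
p^n=\sum_j\alpha_j(t)\,\rho_j^{-1}(\nabla^\perp\psi_j)\big((x-x_j)/\rho_j\big),\qquad u^{n+1}=u'+p^n.
\]
For small $\rho_j$, the terms present at any one time have disjoint supports in $\Om$. Then $\|p^n\|=\alpha$ and $\int p^n\otimes p^n:\nabla\phi=0$. So \eqref{relaxed} holds for $u^{n+1}$ with
\[
R^{n+1}=R'-u'\otimes p^n-p^n\otimes u'-\sum_j\alpha_j'(t)\,S_j\big((x-x_j)/\rho_j\big).
\]
Choose first the $\psi_j$ so that $\|\curl p^n\|_1\le\delta_n$. As the $\rho_j$ decrease, the quantities $\|p^n\|_{4/3}$, $\int|u'||p^n|$ and $\|R^{n+1}-R'\|_*$ tend to zero locally uniformly. We can thus ensure that
\[
\|p^n\|_{4/3}\le\delta_n,\qquad\|R^{n+1}\|_*<r_{n+1},\qquad0<g_{n+1}<2^{-n}.
\]
As $\|p^n\|^2\le2g_n+2r_n$, the series $w=\sum(w^n+p^n)$ converges locally uniformly in $L^2$. Since $g_n\to0$ and $r_n\to0$, we get $\|u+w\|^2=\cE$.
\end{proof}

\section{Weak solutions with prescribed circulations}

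We now apply the results of Section 4 to the questions raised in \cite{ILNS}.

\begin{theorem}\label{thm:exist}
Let $\Om$ be bounded or exterior, and let $u_0\in\cV$. Let $\gamma_1,\dots,\gamma_k\in C^1([0,\infty))$ satisfy $\gamma_j(0)=\gamma_j(u_0)$. Then there is a boundary-coupled weak solution with $u(0)=u_0$ and circulations $\gamma_j(t)$. It satisfies
\[
u-u_0\in C([0,\infty);L^2),\qquad\om-\om_0\in C([0,\infty);L^1).
\]
\end{theorem}

\begin{proof}
Fix $h_0\le1$ so small that $d$ is smooth in $\Sigma_{2h_0}$, and set
\begin{equation}\label{shear}
T=\chi(d/h_0)\,(\nabla^\perp d\otimes\nabla d+\nabla d\otimes\nabla^\perp d).
\end{equation}
Let $S_j$ equal $|\Gamma_j|^{-1}d\,T$ in the component of $\Sigma_{h_0}$ adjacent to $\Gamma_j$, and zero elsewhere. On $\Gamma_j$ we have $S_j=0$ and $\dive S_j=\hat\tau/|\Gamma_j|$. Hence $Y_j=\PP\dive S_j$ has circulation $1$ on $\Gamma_j$ and $0$ on the other components. Also $\int Y_j\cdot\phi=-\int S_j:\nabla\phi$ for $\phi\in\cT$.

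We claim that there are $S_0\in L^1$ and $g\in W^{1,1}\cap L^2$, with $g$ vanishing near $\partial\Om$, such that
\begin{equation}\label{far}
\int_\Om u_0\otimes u_0:\nabla\phi=\int_\Om S_0:\nabla\phi+\int_\Om g\cdot\phi,\qquad\phi\in\cT.
\end{equation}
If $u_0\in L^2$, take $g=0$. Otherwise write $u_0=v_0+\sigma$, with $v_0\in\cH$ and $\sigma=\beta(|x|)x^\perp/|x|^2$. Here $\beta$ is smooth and constant near infinity, and $\sigma$ vanishes within distance $2$ of the obstacles. The field $\sigma$ is a steady Euler flow. So, up to a gradient, $\dive(u_0\otimes u_0-v_0\otimes v_0)$ equals
\[
f=(\curl v_0)\,\sigma^\perp+(\curl\sigma)\,v_0^\perp,
\]
which is a bounded vector measure. Identity \eqref{spread} holds, in both coordinate directions, for a radial mollifier $\zeta$ supported in the unit ball. Take $\ell=1$, let $\rho\to0$, and convolve with the components of $f$. We get $f=\zeta*f+\dive S'$, with $S'\in L^1$ vanishing near $\partial\Om$. This proves \eqref{far}, with $g=-\zeta*f$ and $S_0=v_0\otimes v_0+S'$.

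Now set
\begin{align*}
v&=u_0+t\,\PP g+\sum_j(\gamma_j(t)-\gamma_j(0))Y_j,\\
R&=u_0\otimes u_0-v\otimes v-S_0-\sum_j\gamma_j'(t)S_j.
\end{align*}
Since $u_0\in L^2+L^4$ and $v-u_0$ is continuous into $L^{4/3}\cap L^2$, we have $R\in C([0,\infty);L^1)$. By \eqref{far}, $(v,R)$ is a relaxed solution, and $v$ has the required circulations. We conclude by Proposition \ref{prop:remove}, with $r=\|R\|_*+1$, $\theta=\theta_0$ and $\delta=1$.
\end{proof}

To obtain the two critical rates we remove the stress one dyadic layer at a time.

\begin{proof}[Proof of Theorem \ref{thm:equiv}, part (c)]
Let $m\in\{0,1\}$ and $h_n=2^{-n}h_0$. With $T$ as in \eqref{shear}, let $Y=\PP\dive(d^mT)$. For $\phi\in\cT$,
\[
\int_\Om Y\cdot\phi=-\int_\Om d^mT:\nabla\phi+\mathcal F(\phi),\qquad\mathcal F(\phi)=-(1-m)\int_{\partial\Om}\phi\cdot\hat\tau\dd S.
\]
If $m=1$, then $\gamma_j(Y)=|\Gamma_j|$.

For a tensor $P$ which is smooth on $\overline{\Sigma_{h_n}}$ and satisfies $P\hat n=0$ on $\partial\Om$, define
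\[
\mathcal A_nP=\nabla^\perp\otimes\nabla^\perp\big(\tfrac12\chi(d/h_n)\,d^2\tr P\big).
\]
This tensor is divergence free and vanishes outside $\Sigma_{h_n}$. On $\partial\Om$ it equals $(\tr P)\,\hat\tau\otimes\hat\tau=P$. Consequently
\begin{equation}\label{airy}
\int_\Om\mathcal A_nP:\nabla\phi=0,\qquad|P-\mathcal A_nP|\le C(n)\|P\|_{C^3(\Sigma_{h_n})}\,d\quad\text{in }\Sigma_{h_n}.
\end{equation}
Fix $C_2$ so that $\|R1_{\Sigma_h}\|_*\le\frac18C_2h^{1+m}$ whenever $h\le h_0$ and $|R|\le2d^m$ in $\Sigma_h$. We construct pairs $(u^n,R^n)$ on $[0,\infty)$, with $u^n$ smooth in $x$ up to the boundary, such that
\begin{gather}
\ddt\int_\Om u^n\cdot\phi=\int_\Om(u^n\otimes u^n+R^n):\nabla\phi+\mathcal F(\phi),\qquad\phi\in\cT,\label{forced}\\
|R^n|\le(2-2^{-n})\Theta\,d^m\ \text{ in }\Sigma_{h_n},\qquad\|R^n1_{\Om\setminus\Sigma_{h_n}}\|_*\le C_2\Theta\,h_n^{1+m}.\label{layers}
\end{gather}
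Here $\Theta(t)=C(1+t^2)$ with $C$ large. By \eqref{airy} we can start from
\[
u^0=tY,\qquad R^0=-d^mT-u^0\otimes u^0+\mathcal A_0(u^0\otimes u^0).
\]

Given $(u^n,R^n)$, apply Lemma \ref{lem:step} to $u^n$ and $R^n1_O$, with
\[
O=\Om\setminus\Sigma_{h_n},\qquad r=2C_2\Theta h_n^{1+m},\qquad\theta=1/(16C_0).
\]
Call its output $(w^n,R')$, and put $u^{n+1}=u^n+w^n$. In $\Sigma_{h_n}$ we have $R'=u^n\otimes u^n-u^{n+1}\otimes u^{n+1}$, so $R'\hat n=0$ on $\partial\Om$. Set
\[
R^{n+1}=R^n1_{\Sigma_{h_n}}+R'-\mathcal A_{n+1}R'.
\]
Then \eqref{forced} is preserved. In $\Sigma_{h_n}$ the field $w^n$ is divergence free, curl free and tangent to $\partial\Om$. Elliptic regularity gives $\|w^n\|_{C^3(\Sigma_{h_{n+1}})}\le C(n)\|w^n\|_{4/3}\le C(n)\delta$. For a small enough function $\delta$, \eqref{airy} yields the first bound in \eqref{layers} at rank $n+1$. The second holds because
\[
\|R^{n+1}1_{\Om\setminus\Sigma_{h_{n+1}}}\|_*\le\big(\tfrac18+\tfrac18\big)C_2\Theta h_n^{1+m}\le C_2\Theta h_{n+1}^{1+m}.
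\]

We have $\|R^n\|_*\to0$ and $\|w^n\|+\|\curl w^n\|_1\le C\sqrt\Theta\,h_n^{(1+m)/2}$. So $u^n$ converges to a flow $u$ with $u(0)=0$, which has the circulations of $tY$ and satisfies \eqref{forced} with zero stress. Since $\curl w^n$ vanishes in $\Sigma_{h_n}$,
\[
|\om(t)|(\Sigma_h)\le Cth+C\sqrt\Theta\sum_{h_n<h}h_n^{(1+m)/2}\le C\sqrt\Theta\,h^{(1+m)/2}.
\]
By \eqref{holder} with $p=1$, we get $\fm_T(h)=O(h^{1+m/2})$. For $m=0$ the functional $\mathcal F$ vanishes on $\nabla^\perp\sY$ but not on $\cT$, which gives the first example. For $m=1$ we have $\mathcal F=0$, which gives the second.
\end{proof}

\section{Weak solutions which conserve energy}

Throughout this section $\Om$ is bounded. We prove the following theorem.

\begin{theorem}\label{thm:energy}
Let $u_0\in\cV$ and $\ep>0$. There is a boundary-coupled weak solution with $u(0)=u_0$ such that $\|u(t)\|=\|u_0\|$ for almost every $t\ge0$ and, for every $t\ge0$,
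\begin{equation}\label{mass}
|\om(t)|(\Om)+\sum_j|\gamma_j(t)-\gamma_j(0)|\le|\om_0|(\Om)+\ep.
\end{equation}
\end{theorem}

By weak continuity, $\|u(t)\|\le\|u_0\|$ for all $t$, so the initial datum is attained strongly in $L^2$.

We begin with some notation. Set $\cE=\|u_0\|^2$, $M=|\om_0|(\Om)$ and
\[
\cM(f)=|\curl f|(\Om)+\sum_j|\gamma_j(f)-\gamma_j(u_0)|.
\]
By \eqref{circ}, $\cM(f)$ is the supremum of $-\langle f,\nabla^\perp\varphi\rangle-\sum\gamma_j(u_0)\varphi|_{\Gamma_j}$ over $\varphi\in\sY$ with $|\varphi|\le1$. So $\cM$ is convex and weakly lower semicontinuous on $\cH$.

Let $\mathcal R$ be the space of rigid fields in $\cT$; it is trivial unless $\Om$ is a disk or an annulus. Let $\cH_0$ be its orthogonal complement in $\cH$, and define
\[
N(f)=\sup\{\langle f,\phi\rangle:\ \phi\in\cT,\ \|\nabla^s\phi\|_\infty\le1\}.
\]
For $f\in\cH$, this is finite exactly when $f\in\cH_0$. By Korn's inequality and Rellich's theorem, $N\le C\|\cdot\|$ on $\cH_0$, and $N(f_n)\to0$ whenever $f_n\rightharpoonup0$ in $\cH_0$.

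Every $f\in\cV$ has a \emph{smoothing sequence}, by which we mean $f_n\in\cT$ with
\[
f_n\to f\ \text{ in }L^2,\qquad f_n-f\in\cH_0,\qquad\limsup\cM(f_n)\le\cM(f).
\]
Indeed, write $f=K[\om]+X$. By \cite[Proposition 4.8 and Section 9]{ILNS}, cutting off and mollifying $\om$ gives $\om^n\in C_c^\infty(\Om)$ such that $\|\om^n\|_1\le|\om|(\Om)$, $\om^n\to\om$ against $C(\overline\Om)$, and $K[\om^n]\to K[\om]$ in $L^2$. The circulations of $K[\om^n]+X$ converge by \eqref{circ}. It remains to add elements of $\mathcal R$ tending to zero. We also use the classical fact that the Euler equations in $\Om$, with smooth data and force, have a global smooth solution; see \cite{K}.

A \emph{subsolution} is a bounded, weakly continuous path $u$ in $\cH$, together with a bounded measurable \emph{residual} $r\ge0$, such that for every $\phi\in\cT$ the function $\langle u,\phi\rangle$ is Lipschitz and
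\[
\Big|\ddt\langle u,\phi\rangle-\int_\Om u\otimes u:\nabla\phi\Big|\le r\,\|\nabla^s\phi\|_\infty\quad\text{for a.e. }t.
\]
Its \emph{total energy} is $e=\|u\|^2+r$. We call it continuous if $u$ is strongly continuous. The following rules are direct consequences of the definition.
\begin{enumerate}
\item[(S1)] $N(u(t)-u(t'))\le|t-t'|\sup e$.
\item[(S2)] Let $u_1,u_2$ be subsolutions with $u_1-u_2\in\cH_0$, and let $\lambda(t)\in[0,1]$ be Lipschitz. Then $(1-\lambda)u_1+\lambda u_2$ is a subsolution with
\begin{align*}
r&=(1-\lambda)r_1+\lambda r_2+\lambda(1-\lambda)\|u_1-u_2\|^2+|\lambda'|N(u_1-u_2),\\
e&=(1-\lambda)e_1+\lambda e_2+|\lambda'|N(u_1-u_2).
\end{align*}
Likewise, the average of a bounded family of subsolutions against a fixed probability measure is a subsolution, with the averaged total energy.
\item[(S3)] If $\psi$ is increasing and bi-Lipschitz, then $u\circ\psi$ has residual $r\circ\psi+|\psi'-1|\,e\circ\psi$.
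\item[(S4)] Adding a Lipschitz path $p$ in $\cH_0$ increases the residual by at most $N(p')+\|p\|(2\|u\|+\|p\|)$.
\item[(S5)] Subsolutions can be concatenated, and reversed by $u\mapsto-u(-\,\cdot)$.
\end{enumerate}

Let $u^n$ be the smooth Euler solutions issued from a smoothing sequence of $u_0$. They conserve $\|\cdot\|$ and $\cM$. By (S1), along a subsequence, $u^n(t)\rightharpoonup v(t)$ for every $t$. The limit $v$ is weakly continuous, $\cM(v(t))\le M$, and both $u^n(t)$ and $v(t)$ lie in $u_0+\cH_0$. Define the energy defect
\[
D(t)=\cE-\|v(t)\|^2=\lim_n\|u^n(t)-v(t)\|^2.
\]
It is easy to see that $v$ is a subsolution with residual $D$. The bound on the vorticity gives a strictly smaller residual.

\begin{lemma}\label{lem:slack}
There is $c>0$ such that, with $s=cD^3$, the path $v$ is a subsolution with residual $D-s$ and total energy $\cE-s$.
\end{lemma}

\begin{proof}
Let $w\in L^2(\R^2)$ be divergence free and compactly supported, with $\curl w$ a bounded measure. We claim that for every unit vector $e$ and every $\Lambda\ge1$,
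\begin{equation}\label{aniso}
\|w\|^2\le3\Lambda^2\|w\cdot e\|^2+C\Lambda^{-1}|\curl w|(\R^2)^2.
\end{equation}
We may assume that $w$ is smooth and $e=e_2$. Put
\[
q=\xi_2^2+\Lambda^2\xi_1^2,\qquad m_\Lambda(\xi)=(\xi_2^2-\Lambda^2\xi_1^2)/q^2.
\]
On the unit circle $1\le q\le1+\Lambda^2\xi_1^2$, so $m_\Lambda=q^{-1}-2\Lambda^2\xi_1^2q^{-2}\ge1-3\Lambda^2\xi_1^2$. By homogeneity,
\[
|\xi|^{-2}\le3\Lambda^2\xi_1^2|\xi|^{-4}+m_\Lambda(\xi).
\]
Multiply by $|\widehat{\curl w}|^2$, which vanishes to second order at $0$, and integrate. The principal value of $m_1$ is the Fourier transform of a multiple $k_0$ of $(x_1^2-x_2^2)/|x|^2$; this is the bounded kernel which underlies Delort's theorem. The kernel associated with $m_\Lambda$ is $\Lambda^{-1}k_0(x_1/\Lambda,x_2)$, which is bounded by $C/\Lambda$. This proves \eqref{aniso}.

Fix $t$, and extend $w^n=u^n(t)-v(t)$ by zero. The extension is divergence free, and its curl is bounded in measures on $\R^2$, uniformly in $n$ and $t$. Indeed, the Laplacian of the zero extension of $G(\cdot,y)$ is $\delta_y$ minus a probability measure on $\partial\Om$, and the harmonic parts are bounded in $\sX$. This gives the bound for $u^n$, and then for its limit $v$. By compactness of the Biot--Savart operator, $w^n\to0$ in $L^1$. Also $w^n=\nabla^\perp\psi^n$, with $\psi^n\to0$ in $L^2(\R^2)$.

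Let $\phi\in\cT$ with $\|\nabla^s\phi\|_\infty\le1$, and let $\eta>0$. Choose finitely many $\chi_i\in C_c^\infty(\R^2)$, with $\sum\chi_i^2=1$ on $\overline\Om$, such that $\nabla^s\phi$ oscillates by at most $\eta$ on each support. Since $\nabla^s\phi$ is trace free, there are unit vectors $e_i$ such that, on the support of $\chi_i$,
\[
a\otimes a:\nabla\phi\le(1+\eta)|a|^2-(a\cdot e_i)^2\qquad\text{for all }a\in\R^2.
\]
The field $\nabla^\perp(\chi_i\psi^n)$ equals $\chi_iw^n+o(1)$ in $L^2$, and its curl equals $\chi_i\curl w^n+o(1)$ in total variation. By the Cauchy--Schwarz inequality,
\[
\sum_i|\chi_i\curl w^n|(\R^2)^2\le|\curl w^n|(\R^2)^2.
\]
Applying \eqref{aniso} to each of these fields and summing, we find
\[
\limsup_n\int_\Om w^n\otimes w^n:\nabla\phi\le(1+\eta)D-\frac1{3\Lambda^2}\Big(D-\frac{C'}\Lambda\Big),
\]
where $C'\ge\cE$ is independent of $t,\phi,\eta,\Lambda$. Let $\eta\to0$ and, if $D>0$, take $\Lambda=2C'/D$. We obtain, also when $D=0$,
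\[
\limsup_n\int_\Om u^n\otimes u^n:\nabla\phi\le\int_\Om v\otimes v:\nabla\phi+D-\frac{D^3}{24C'^2}.
\]
The lemma follows from Fatou's lemma in time, applied to $\pm\phi$.
\end{proof}

Next we spread the gain $s$ over a whole time interval.

\begin{lemma}\label{lem:strict}
Let $0<a<b$ be Lebesgue points of $v:(0,\infty)\to\cH$, with $D(a)>0$ and $D(b)>0$. There are $\sigma>0$ and a continuous subsolution $\tilde v$ on $[a,b]$, going from $v(a)$ to $v(b)$, with total energy $\cE-\sigma$ and with $\cM(\tilde v)$ bounded.
\end{lemma}

\begin{proof}
Let $\bar v$ be the orthogonal projection of $v(t)$ on $\mathcal R$. It does not depend on $t$, it is a steady solution, and $\|\bar v\|^2\le\|v(a)\|^2<\cE$. Set
\[
\lambda(t)=c_1\min\Big(\int_a^ts,\ \int_t^bs\Big),
\]
with $c_1>0$ so small that $\lambda\le1/4$ and $c_1N(v-\bar v)\le1/4$. The points $a,b$ are Lebesgue points of $s$, so $\lambda>0$ on $(a,b)$. By (S2) and Lemma \ref{lem:slack}, the path $v_1=(1-\lambda)v+\lambda\bar v$ has total energy
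\[
e_1\le\cE-s/2-\lambda(\cE-\|\bar v\|^2).
\]

Let $s_0=\min(s(a),s(b))$ and fix $\kappa\in(0,1/2)$ with $\kappa\cE\le s_0/8$. For small $\delta>0$ put
\[
\ell(t)=\min(t-a,b-t,\delta),\qquad\tilde v(t)=\int_0^1v_1\big(t+\kappa z\ell(t)\big)\dd z.
\]
Thus $\tilde v(t)$ is the mean of $v_1$ over $J_t=[t,t+\kappa\ell(t)]$. It is strongly continuous on $(a,b)$. By the Lebesgue property it tends strongly to $v(a)$ and $v(b)$ at the endpoints. By (S2) and (S3), its total energy is at most $1+\kappa|\ell'|$ times the mean of $e_1$ over $J_t$.

If $\delta$ is small, the mean of $s$ over $J_t$ is at least $s_0/2$ whenever $0<\ell(t)<\delta$. For those $t$ the total energy is at most $\cE-s_0/8$. For $a+\delta<t<b-\delta$ we have $\ell'=0$ and $J_t\subset[a+\delta,b-\delta/2]$, where $\lambda$ has a positive lower bound. So the total energy is at most $\cE-\sigma$ for some $\sigma>0$. We increase the residual to obtain equality. The bound on $\cM(\tilde v)$ follows from convexity.
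\end{proof}

The gain $\sigma$ may be much smaller than the residual of $\tilde v$. In that case Proposition \ref{prop:remove} would create a large amount of vorticity. We will therefore mix $\tilde v$ with a nearly exact solution having the same endpoints. The next lemma provides the two ends of that solution.

\begin{lemma}\label{lem:switch}
Let $f_n\in\cT$ converge weakly to $f$, with $f_n-f\in\cH_0$, $\limsup\|f_n\|^2\le\cE'$ and $\limsup\cM(f_n)\le M$. For each $\eta>0$ there is $p\in\cT\cap\cH_0$ with the following property. For all small $\tau>0$ and all $n\ge n(\tau)$, there is a continuous subsolution $U$ on $[0,\tau]$, going from $f_n$ to $f+\tau p$, with residual $\eta$ and
\[
\|U\|^2\le\cE'+\eta,\qquad\cM(U)\le M+\eta.
\]
The same holds, with another $p$, for a subsolution going from $f+\tau p$ to $f_n$.
\end{lemma}

\begin{proof}
In this proof $C$ depends only on $\cE'$. Fix $\beta\in(0,1)$. Choose a tensor $S\in C_c^\infty(\Om)$ with $\|S-f\otimes f\|_*\le\beta$, and let $p=-\PP\dive S$. Then $\langle p,\phi\rangle=\int S:\nabla\phi$. So $p\in\cH_0$, and $\bar f(t)=f+tp$ is a subsolution on $[0,\tau]$ with residual $2\beta$ when $\tau$ is small.

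Let $g_n$ be a smoothing sequence of $f$, and let $\delta_n=N(f_n-g_n)+1/n\to0$. Solve
\begin{equation}\label{damped}
\partial_tU_n+\PP(U_n\cdot\nabla U_n)=-\frac\beta{t+\delta_n}(U_n-g_n),\qquad U_n(0)=f_n.
\end{equation}
Put $\lambda_n(t)=(1+t/\delta_n)^{-\beta}$. The substitution $U_n(t)=\lambda_n(t)\tilde U(\int_0^t\lambda_n)$ turns \eqref{damped} into the Euler equations with a smooth force, so $U_n$ is global and smooth. The energy estimate, the transport equation for the vorticity, and Kelvin's theorem with force give
\begin{align*}
\|U_n\|&\le\lambda_n\|f_n\|+(1-\lambda_n)\|g_n\|,\\
\cM(U_n)&\le\lambda_n\cM(f_n)+(1-\lambda_n)\cM(g_n).
\end{align*}
Moreover
\[
\ddt\big(\lambda_n^{-1}\langle U_n-g_n,\phi\rangle\big)=\lambda_n^{-1}\int_\Om U_n\otimes U_n:\nabla\phi.
\]
Since $\lambda_n$ decreases, we get $N(U_n-g_n)\le C(\delta_n+t)$ for large $n$. By \eqref{damped}, $U_n$ is then a subsolution with residual $C\beta$.

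Let $\varpi(\tau)=\limsup_n\sup_{\beta\tau\le t\le\tau}\|U_n(t)-f\|$. We claim that $\varpi(\tau)\to0$ as $\tau\to0$. On $[\beta\tau,\tau]$ we have $\lambda_n\to0$ uniformly, so $\|U_n\|\le\|f\|+o(1)$. For any $\phi\in\cT$ we thus have
\begin{align*}
\|U_n-f\|^2&=\|U_n\|^2-\|f\|^2-2\langle U_n-f,f\rangle\\
&\le C\tau\|\nabla^s\phi\|_\infty+C\|f-\phi\|+o(1).
\end{align*}
The claim follows from the density of $\cT$ in $\cH$.

Subtract the equations for $U_n$ and $\bar f$, and integrate separately over $[0,\beta\tau]$ and $[\beta\tau,\tau]$. As $N(f_n-f)\to0$, we obtain
\[
\limsup_n\sup_{[0,\tau]}N(U_n-\bar f)\le C\tau(\beta+\varpi(\tau)).
\]
Now set $U=(1-t/\tau)U_n+(t/\tau)\bar f$ and use (S2). The quadratic term in the residual is at most $C\beta$ for $t\le\beta\tau$, and at most $(\varpi(\tau)+\tau\|p\|)^2+o(1)$ afterwards. So the residual is at most $C(\beta+\varpi(\tau)+\tau\|p\|)+o(1)$. Choose $\beta$ small, then $\tau$ small, then $n$ large. The bounds on $\|U\|$ and $\cM(U)$ follow from convexity.

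The argument did not use the values of the constants $\gamma_j(u_0)$ in $\cM$. Applying it to $-f_n$, with the opposite constants, and reversing time gives the last statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
Let
\[
t_*=\sup\{t\ge0:\ D=0\text{ a.e. on }(0,t)\}.
\]
By Lemma \ref{lem:slack}, $v$ has all the required properties up to time $t_*$. We may therefore assume $t_*<\infty$. Choose Lebesgue points $t_1>t_2>\cdots$ of $v$, with $t_i\to t_*$ and $D(t_i)>0$. Fix $r_0>0$ such that $r_0^{1/4}\le\theta_0$ and $C_1r_0^{1/4}\le\ep/4$. We first construct a continuous subsolution $(\bar u,r)$ on $I=(t_*,\infty)$, with $\bar u(t_i)=v(t_i)$, such that
\begin{equation}\label{cheap}
r<r_0,\qquad\|\bar u\|^2+r+C_1r^{5/4}<\cE,\qquad\cM(\bar u)\le M+\ep/2.
\end{equation}

Let $[a,b]=[t_{i+1},t_i]$ and $\eta>0$. Apply Lemma \ref{lem:switch}, with tolerance $\eta/2$, to the sequences $u^n(a)$ and $u^n(b)$. Insert $u^n|_{[a,b]}$ between the two resulting paths. This gives a subsolution on $[a-\tau,b+\tau]$, going from $v(a)+\tau p_a$ to $v(b)+\tau p_b$. Reparametrize it affinely over $[a,b]$, and subtract the affine path from $\tau p_a$ to $\tau p_b$. The fields $p_a,p_b$ do not depend on $\tau$ or $n$. So, by (S3) and (S4), these operations change the residual, the energy and $\cM$ by $O(\tau)$. For $\tau$ small we obtain a continuous subsolution $U$ from $v(a)$ to $v(b)$, with residual $\eta$, such that $\|U\|^2\le\cE+\eta$ and $\cM(U)\le M+\eta$.

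Let $\tilde v$ and $\sigma$ be given by Lemma \ref{lem:strict}. For a constant $\lambda\in(0,1)$ take $\eta=\lambda^2$, and set $\bar u=(1-\lambda)U+\lambda\tilde v$. By (S2), its residual $r$ is continuous on $[a,b]$, and
\[
r\le C\lambda,\qquad\|\bar u\|^2+r\le\cE-\lambda\sigma+2\lambda^2,\qquad\cM(\bar u)\le M+C\lambda,
\]
with $C$ independent of $\lambda$. Hence \eqref{cheap} holds on $[a,b]$ if $\lambda$ is small, depending on $i$.

On $[t_1,\infty)$, apply Lemma \ref{lem:switch} to a smoothing sequence $f_n$ of $v(t_1)$, with $\cE'=\|v(t_1)\|^2<\cE$. Go from $v(t_1)+\tau p$ to $f_n$, continue with the smooth Euler solution issued from $f_n$, and subtract $\tau(t_1+1-t)_+\,p$. For small $\eta$ and $\tau$ this gives \eqref{cheap}, with a constant residual. The construction of $\bar u$ is complete.

At each $t_i$, both one-sided values of $r$ satisfy \eqref{cheap}. We can thus choose a continuous function $r'$ on $I$, strictly larger than $r$ and its one-sided limits, for which \eqref{cheap} still holds. Let $u_1=\sum_j\chi_j\,(\rho_j*\bar u)$, where $(\chi_j)$ is a locally finite smooth partition of unity on $I$ and the $\rho_j$ are mollifiers in time. Then $u_1\in C^1(I;u_0+\cH_0)$ and $\cM(u_1)\le M+\ep/2$. As $\rho_j$ concentrates, $\rho_j*\bar u\to\bar u$ in $L^2$ and $\rho_j*(\bar u\otimes\bar u)\to\bar u\otimes\bar u$ in $L^1$, uniformly on the support of $\chi_j$. The derivatives of the $\chi_j$ contribute only $\sum\chi_j'(\rho_j*\bar u-\bar u)$ to $u_1'$. We can therefore arrange that $\|u_1-\bar u\|\le t-t_*$, that $(u_1,r')$ satisfies \eqref{cheap}, and that for every $t\in I$
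\[
\sup_{\phi\in\cT,\ \|\nabla^s\phi\|_\infty\le1}\Big(\langle u_1',\phi\rangle-\int_\Om u_1\otimes u_1:\nabla\phi\Big)<r'.
\]

By Korn's inequality and the Riesz theorem, there is a bounded linear map $\mathcal L$ from $\cH_0$ to $L^2$ tensors such that $\langle f,\phi\rangle=\int\mathcal Lf:\nabla\phi$ on $\cT$. With $R_1=\mathcal Lu_1'-u_1\otimes u_1$, the pair $(u_1,R_1)$ is a relaxed solution. For each $t'\in I$, Proposition A in the Appendix gives a tensor $P\in L^1$, annihilating $\nabla\cT$, such that $\|R_1(t)+P\|_*<r'(t)$ at $t=t'$, hence near $t'$. A partition of unity in time now gives a relaxed solution $(u_1,R)$ with $\|R\|_*<r'$.

Apply the last statement of Proposition \ref{prop:remove}, with $\theta=(r')^{1/4}$ and $\delta=\min(\ep/4,t-t_*)$. Its hypotheses follow from \eqref{cheap}. We obtain $u=u_1+w$, which satisfies \eqref{relaxed} on $I$ with zero stress, and
\[
\|u\|^2=\cE,\qquad\cM(u)\le M+\ep/2+C_1r_0^{1/4}+\ep/4\le M+\ep.
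\]
Finally, $u(t_i)-v(t_i)\to0$ in $L^{4/3}$, so (S1) implies that $u(t)\rightharpoonup v(t_*)$ as $t\downarrow t_*$. Setting $u=v$ on $[0,t_*]$ completes the proof.
\end{proof}

\section{Final remarks and conclusion}

Theorem \ref{thm:equiv} shows that the class of test functions in the main theorem of \cite{ILNS} cannot be enlarged to $\sYb$ in general, and it gives the optimal rate for $\fm_T$ under which it can. We do not claim that the Lebesgue exponents $4/3$ and $2$ derived from \eqref{holder} are optimal. Together with \cite[Corollary 8.2]{ILNS}, Theorem \ref{thm:exist} provides, for every vortex sheet datum, a solution with constant circulations and well-defined net forces on the obstacles.

The solutions of Theorem \ref{thm:exist} should not be regarded as physical. The singular part of their vorticity does not move, and their energy may increase. Those of Theorem \ref{thm:energy} are much more constrained. They agree with a limit of smooth solutions for as long as that limit has no energy defect. If $\om_0\ge0$, then taking $\varphi=1$ in \eqref{circ} and comparing with \eqref{mass} gives, for the negative parts,
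\[
\om(t)^-(\Om)+\sum_j\big(\gamma_j(t)-\gamma_j(0)\big)^-\le\ep/2.
\]
So the sign of the vorticity and the circulation inequality of \cite[Theorem 7.2]{ILNS} are retained up to $\ep/2$.

Several questions are not settled here. We have not shown that a limit of smooth solutions with nonnegative vorticity is itself boundary-coupled, nor that there is a boundary-coupled solution which keeps the sign exactly. Theorem \ref{thm:energy} does not assert conservation of the circulations. Its proof is also limited to bounded domains, because it uses the compactness of the embedding of $\cH_0$ into the norm $N$.

\section*{Appendix}

Here we show that a bound on the residual against smooth tangent fields is realized by an integrable stress, with no loss in the constant.

\begin{propA}
Let $\Om$ be bounded, and let $\mathcal N$ be the space of tensors $P\in L^1$ such that $\int P:\nabla\phi=0$ for all $\phi\in\cT$. Suppose that $R\in L^1$ and that $\int R:\nabla\phi\le\varrho\|\nabla^s\phi\|_\infty$ for all $\phi\in\cT$. Then
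\[
\inf_{P\in\mathcal N}\|R+P\|_*\le\varrho.
\]
\end{propA}

\begin{proof}
By the Hahn--Banach theorem, the infimum equals $\int R:A$ for a trace free tensor $A$, of operator norm at most $1$ almost everywhere, which annihilates $\mathcal N$. In particular $A$ annihilates $\mathcal N\cap L^{4/3}$, so it lies in the $L^4$ closure of $\nabla^s\cT$. By Korn's inequality in $L^4$, we have $A=\nabla^s\nabla^\perp\varphi$, where $\varphi\in W^{2,4}(\Om)\subset C^1(\overline\Om)$ is constant on each $\Gamma_j$.

With $\bar\partial=\frac12(\partial_1+i\partial_2)$, the operator norm of $\nabla^s\nabla^\perp\varphi$ is $2|\bar\partial^2\varphi|$. Given $\eta>0$, we will find $\varphi_n\in\sYb$ such that
\[
\varphi_n\to\varphi\ \text{ in }W^{2,4},\qquad\limsup_n2\|\bar\partial^2\varphi_n\|_\infty\le1+\eta.
\]
By dominated convergence this gives $\int R:A\le(1+\eta)\varrho$, which proves the proposition.

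It suffices to find such approximations near each point of $\overline\Om$, with the same boundary values as $\varphi$. Indeed, we can then glue them with a partition of unity. The terms containing derivatives of the partition tend to zero uniformly, because the local approximations converge in $C^1$. Near an interior point we simply mollify.

Near a point of $\Gamma_j$, let $F$ be a conformal chart defined on a half-disk of radius $\delta$, taking the diameter into $\Gamma_j$. By the Kellogg--Warschawski theorem \cite[Theorems 3.5 and 3.6]{Pom}, we can take $F$ smooth up to the boundary with $F'\ne0$. Set $g=(\varphi\circ F-\varphi|_{\Gamma_j})/|F'|$. Write $F'=q^2$, so that $|F'|=q\bar q$ with $q$ holomorphic. Then
\[
(\bar\partial^2\varphi)\circ F=q\,\bar q^{-2}\,\bar\partial\big(\bar q^{-2}\,\bar\partial(\bar q g)\big)=q\,\bar q^{-3}\,\bar\partial^2g+\nu g,
\]
where $\nu$ is smooth; the first order terms cancel. Since $g$ vanishes on the diameter, it is $O(\delta)$, and its odd extension belongs to $W^{2,4}$. For this extension $|\bar\partial^2g|$ is even.

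Mollify $g$ with radial kernels. On a smaller disk the results are smooth and odd, and they converge to $g$ in $W^{2,4}$. Neither $\sup|g|$ nor $\sup|\bar\partial^2g|$ increases. The coefficient $q\bar q^{-3}$ is bounded away from zero and varies by $O(\delta)$. Transforming back therefore gives smooth functions $\varphi_n$, equal to $\varphi$ on $\Gamma_j$, with $2|\bar\partial^2\varphi_n|\le1+O(\delta)$. Taking $\delta$ small completes the proof.
\end{proof}

\end{document}
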